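# Orbital Varieties and Graham–Vogan Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham and Vogan attached a representation of a complex simple Lie group to each orbital variety of a nilpotent orbit, and these were conjectured to be the unipotent representations of the orbit. We show that the conjecture is false. Outside type $A$, we decide it for the minimal orbit of every group. The construction yields the minimal representation exactly in types $C_n$ ($n\ge3$), $D_n$ ($n\ge6$) and $E_7$, and it yields only zero in types $G_2$, $F_4$ and $E_8$. We also compute the representations attached to orbital varieties in abelian nilradicals, and find two necessary conditions valid for all orbits. The main tool is the second fundamental form of an orbital variety.

## 1. Introduction

Let $G$ be a simply connected complex simple Lie group with Lie algebra $\mathfrak g$, and let $\mathfrak n$ be the nilradical of a Borel subalgebra. The components of $\mathcal O\cap\mathfrak n$, for a nilpotent orbit $\mathcal O$, are its orbital varieties. They are Lagrangian, and the orbit method asks that they be used to build the unipotent representations attached to $\mathcal O$.

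Graham and Vogan proposed a way to do this [GV]. The stabilizer of an orbital variety $\mathcal V$ is a parabolic subgroup $Q$, whose Lie algebra has a nilradical $\mathfrak u\supset\mathcal V$. Inside a representation induced from $Q$, they keep the sections that also come from symplectic spinors on $\mathcal O$. We call the result a *Graham–Vogan space*.

The conjecture that these spaces are the unipotent representations of $\mathcal O$ is recorded in [P2]. The domino tableau parametrization of orbital varieties in [P1] was used there to show that, for spherical orbits of classical groups, the infinitesimal characters are the expected ones. That calculation depends only on the ambient induced representation. It does not show whether the subspace is nonzero, or whether it is proper.

The following argument suggests what decides this. Along the family of translates of $\mathcal V$ through a point $x$, a spinor gives a function of the form
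$$s\longmapsto\int_{T_x\mathcal V}\psi(y)\,e^{i\operatorname{Re}a_s(y)}\,dy ,$$
where $a_s$ is a quadratic form. To first order, $a_s$ is the second fundamental form of $\mathcal V$ in $\mathfrak u$. The spinors therefore impose the equations of the image of this form, and these need not be the equations of $\mathcal V$. There can be too many of them, or too few.

Both possibilities occur for the minimal orbit. Say that a representation is *attached* to $\mathcal O$ if its annihilator in $U(\mathfrak g)$ has associated variety $\overline{\mathcal O}$. When $\mathfrak u$ is abelian, write $r$ for the rank of the Hermitian symmetric space $G/Q$.

**Theorem 1.1.** *Suppose that $G$ is not of type $A$, and let $\mathcal V$ be an orbital variety of the minimal orbit.*

1. *If $\mathfrak u$ is not abelian, every Graham–Vogan space of $\mathcal V$ is zero.*
2. *If $\mathfrak u$ is abelian and $r=2$, every Graham–Vogan space of $\mathcal V$ is the whole induced representation, and is not attached to the minimal orbit.*
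3. *If $\mathfrak u$ is abelian and $r\ge3$, the spherical minimal representation is a Graham–Vogan space of $\mathcal V$.*

*Hence some Graham–Vogan space of the minimal orbit is attached to it if and only if $G$ has type $C_n$ with $n\ge3$, $D_n$ with $n\ge6$, or $E_7$.*

The last two parts are cases of a more general result. An abelian $\mathfrak u$ has nonzero $Q$-orbits $\mathcal V_1,\dots,\mathcal V_r$, and $\mathcal V_k$ is an orbital variety of $\mathcal O_k=G\cdot\mathcal V_k$.

**Theorem 1.2.** *Suppose that $G$ is not of type $A$, that $\mathfrak u$ is abelian, and that $0<k<r$. Then $\mathcal V_k$ has a Graham–Vogan space $\mathcal G_k$ induced from a positive character of $Q$.*

1. *If $2k<r$, then $\mathcal G_k$ is irreducible and spherical. Its Harish-Chandra bimodule is $U(\mathfrak g)/J_k$, where $J_k$ is a completely prime maximal ideal with variety $\overline{\mathcal O}_k$.*
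2. *If $2k\ge r$, every Graham–Vogan space of $\mathcal V_k$ is the whole induced representation, and is not attached to $\mathcal O_k$.*

The representations in part 1 are known unitary unipotent representations [Ba], [Sa]. For an arbitrary orbit we obtain necessary conditions. They concern the characteristic variety $\operatorname{Ch}\mathcal G\subset\mathfrak u$ of Section 3 and the second osculating spaces $T^{(2)}_x\mathcal V$.

**Theorem 1.3.** *Let $\mathcal G$ be a Graham–Vogan space of an orbital variety $\mathcal V$ of a nonzero nilpotent orbit $\mathcal O$. Let $Y$ be an irreducible component of $\operatorname{Ch}\mathcal G$. Then*

1. *$Y\subset T^{(2)}_x\mathcal V$ for all $x$ in a Zariski dense subset of $\mathcal V$;*
2. *$\dim\overline{\mathcal V+Y}<\dim\mathcal O$.*

In particular, $\overline{\mathcal V}$ can be a component of $\operatorname{Ch}\mathcal G$ only if it is secant defective and its second osculating spaces contain it. We do not compute the Graham–Vogan spaces of all orbits, and we do not treat real groups.

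The model for the construction in [GV] is the metaplectic representation. Orbital varieties were used in a different way, to construct Dixmier algebras, in [LSS], [LS], [J2] and [Mi]. The types $G_2$, $F_4$, $E_8$ are exceptions in [LSS] as well, and we use the first three of these papers to identify $\mathcal G_k$. For classical dual pairs, the map $\delta_x$ of Section 4.3 is the Rallis map, whose image is studied in [KR] and [LZ]. We prove what we need about it uniformly.

## 2. Preliminaries

We recall orbital varieties, symplectic spinors, and the structure of abelian nilradicals.

### 2.1. Orbital Varieties

Identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form $\kappa$. The symplectic form on $T_x\mathcal O=[\mathfrak g,x]$ is
$$\omega([b,x],\eta)=\kappa(b,\eta).$$
An orbital variety $\mathcal V$ is a Lagrangian cone of dimension $d=\frac12\dim\mathcal O$ [Gi], [J1]. Let $Q=LU$ be its stabilizer and $\mathfrak u^-$ the opposite nilradical. Since $\mathcal V$ is a $Q$-stable subset of $\mathfrak n$, it lies in $\mathfrak u$.

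Let $\mathcal V^0$ be the smooth locus of $\mathcal V$. All our results remain true for any nonempty $Q$-stable Zariski open subset of it. For $x\in\mathcal V^0$, the Lagrangian property gives
$$[\xi,x]\in T_x\mathcal V\iff\kappa(\xi,T_x\mathcal V)=0. \tag{2.1}$$
Write $\mathrm{II}_x(y)\in\mathfrak u/T_x\mathcal V$ for the second fundamental form, a quadratic function of $y\in T_x\mathcal V$. The second osculating space $T_x^{(2)}\mathcal V\subset\mathfrak u$ is the preimage of the span of its values.

Put $Z=G\times_Q\mathcal V^0$. The map $Z\to\mathcal O$, $[g,v]\mapsto gv$, is an equivariant submersion. Denote its fiber over $x$ by $Z_x$. By (2.1),
$$T_{[1,x]}Z_x=(T_x\mathcal V)^\perp/\mathfrak q=(\mathfrak u/T_x\mathcal V)^*. \tag{2.2}$$

### 2.2. Symplectic Spinors

Let $E$ be a complex symplectic vector space. The complex group $Sp(E)$ acts on the space $S(E)$ of smooth vectors in the metaplectic representation of $(E,\operatorname{Re}\omega)$. This is a smooth nuclear Fréchet representation of moderate growth. We need three facts, all immediate in the Schrödinger model [Fo].

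**(S1)** For a complex Lagrangian $\Lambda$, the $\Lambda$-coinvariants of $S(E)$ form a line $\mathcal L(\Lambda)$, with quotient map $\delta_\Lambda$. These lines form an equivariant line bundle on the Lagrangian Grassmannian, and $\Lambda\mapsto\delta_\Lambda\psi$ is a smooth section. The stabilizer of $\Lambda$ acts on $\mathcal L(\Lambda)$ by $|\det_\Lambda|$.

**(S2)** Choose a Lagrangian complement $\Lambda'$, and realize $S(E)$ as the Schwartz functions on $\Lambda$. Trivialize $\mathcal L$ by projection along $\Lambda'$. If $\Lambda_A$ is the graph of $A:\Lambda\to\Lambda'$, then
$$\delta_{\Lambda_A}\psi=\int_\Lambda\psi(y)\,e^{i\operatorname{Re}a(y)}\,dy,\qquad a(y)=c\,\omega(y,Ay),$$
for a fixed real constant $c\neq0$.

**(S3)** Each maximal compact subgroup of $Sp(E)$ fixes a Gaussian $\psi_0$, and $\delta_\Lambda\psi_0\ne0$ for all $\Lambda$.

### 2.3. Abelian Nilradicals

Suppose that $\mathfrak u$ is abelian. The structure theory below may be found in [Lo]. Let $\varpi$ be the fundamental weight of $Q$, and let $\gamma_1,\dots,\gamma_r$ be the strongly orthogonal roots of $\mathfrak u$, beginning with the highest root. Let $a$ be the multiplicity of the restricted root $(\gamma_i+\gamma_j)/2$, $i\ne j$. Choose a compact form $K$ of $G$ compatible with the root decomposition.

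Fix $0<k<r$ and put
$$x=e_{\gamma_1}+\dots+e_{\gamma_k},\qquad h=\gamma_1^\vee+\dots+\gamma_k^\vee,\qquad \mathcal V_k=Q\cdot x .$$
Every element of $\mathcal V_k$ is $(K\cap L)$-conjugate to some $\sum_{i\le k}t_ie_{\gamma_i}$ with $t_i>0$. The eigenspace decompositions for $\operatorname{ad}h$ are
$$\mathfrak u=\mathfrak u_0\oplus\mathfrak u_1\oplus\mathfrak u_2,\qquad\mathfrak l=\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1,\qquad \mathfrak u^-=\mathfrak u^-_{0}\oplus\mathfrak u^-_{-1}\oplus\mathfrak u^-_{-2}.$$
The subspaces $T_x\mathcal V_k=[\mathfrak l,x]=\mathfrak u_1\oplus\mathfrak u_2$ and $[\mathfrak u^-,x]\subset\mathfrak l$ are complementary Lagrangians of $T_x\mathcal O_k$. In particular, $\mathcal V_k$ is a smooth orbital variety with stabilizer $Q$.

The spaces $\mathfrak u_0$ and $\mathfrak u^-_0$ generate a simple subalgebra $\mathfrak g'$ that centralizes $x$. Let $G'$ be the corresponding subgroup. Then $Q'=G'\cap Q$ is a parabolic subgroup with abelian nilradical $\mathfrak u_0$ of rank $r-k$. It has the same constant $a$ when $r-k\ge2$. Outside type $A$ the cases are as follows, the last column being given up to isogeny.

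| $\mathfrak g$ | $\mathfrak u$ | $r$ | $a$ | $\mathfrak g'$ | Levi factor of $Q_x$ |
|---|---|---|---|---|---|
| $\mathfrak{sp}_{2n}$, $n\ge2$ | $S^2\mathbb C^n$ | $n$ | $1$ | $\mathfrak{sp}_{2n-2k}$ | $O_k\times GL_{n-k}$ |
| $\mathfrak{so}_{2n}$, $n\ge4$ | $\wedge^2\mathbb C^n$ | $\lfloor n/2\rfloor$ | $4$ | $\mathfrak{so}_{2n-4k}$, or $\mathfrak{sl}_2$ if $n=2k+2$ | $Sp_{2k}\times GL_{n-2k}$ |
| $\mathfrak{so}_{m+2}$, $m\ge5$ | $\mathbb C^m$ | $2$ | $m-2$ | $\mathfrak{sl}_2$ | $SO_{m-2}\times GL_1$ |
| $E_6$ | $\mathbb C^{16}$ | $2$ | $6$ | $\mathfrak{sl}_6$ | $GL_5$ |
| $E_7$, $k=1$ | $\mathbb C^{27}$ | $3$ | $8$ | $\mathfrak{so}_{12}$ | $Spin_{10}\times GL_1$ |
| $E_7$, $k=2$ | $\mathbb C^{27}$ | $3$ | $8$ | $\mathfrak{sl}_2$ | $Spin_9\times GL_1$ |

The next two theorems hold in type $A$ as well.

**Theorem 2.1** ([W1], [FK]). *Identify $M_\nu=U(\mathfrak g)\otimes_{U(\mathfrak q)}\mathbb C_{-\nu\varpi}$ with $S(\mathfrak u^-)=\mathbb C[\mathfrak u]$. If $\nu>(r-1)a/2$, then $M_\nu$ is irreducible. If $\nu=ka/2$ with $0<k<r$, its maximal submodule is the ideal $I_k$ of $\overline{\mathcal V}_k$.*

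**Theorem 2.2** ([Sc]). *The $K$-types of $C^\infty(K/K\cap L)$ have multiplicity one. Their highest weights are the highest weights of the $L$-types of $S(\mathfrak u)$.*

The inequality $2k<r$ occurs only in the first two rows of the table and for $E_7$ with $k=1$. In these cases $I_k$ is generated by an irreducible $L$-module of forms of degree $k+1$: the minors, the Pfaffians, and the $27$ quadrics, respectively.

**Theorem 2.3** ([LS], [LSS], [J2]). *Suppose that $2k<r$, and let $J_k$ annihilate $M_{ka/2}/I_k=\mathbb C[\overline{\mathcal V}_k]$. Then $U(\mathfrak g)/J_k$ is the full ring of differential operators on $\overline{\mathcal V}_k$. The ideal $J_k$ is completely prime and maximal, with variety $\overline{\mathcal O}_k$. For $k=1$ it is the Joseph ideal.*

## 3. Graham–Vogan Spaces

We follow the account of the construction in [P2, §2.1]. Since $G$ is complex and $\mathcal O$ is nilpotent, an admissible orbit datum amounts to an irreducible representation $\pi$ of $G_x/G_x^\circ$. It defines the spinor bundle
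$$\mathcal S_\pi=G\times_{G_x}(\pi\otimes S(T_x\mathcal O))$$
on $\mathcal O$. It also defines a bundle $\mathcal L_\pi$ on $Z$, whose fiber at $[g,v]$ is $\pi_{gv}\otimes\mathcal L(g\,T_v\mathcal V)$. The maps $\delta_\Lambda$ combine to give
$$\delta:C^\infty(\mathcal O,\mathcal S_\pi)\longrightarrow C^\infty(Z,\mathcal L_\pi).$$
Odd spinors lie in the kernel, so restricting to even spinors does not change the image.

Let $F$ be a nonzero finite-dimensional $Q$-submodule of $C^\infty(\mathcal V^0,\mathcal L_\pi)$. Write $\operatorname{Ind}F$ for the space of smooth maps $\varphi:G\to F$ with $\varphi(gq)=q^{-1}\varphi(g)$. Each such map defines a section of $\mathcal L_\pi$ by
$$\tilde\varphi[g,v]=g\cdot\big(\varphi(g)(v)\big).$$

**Definition 3.1.** The *Graham–Vogan space* of $(\mathcal V,\pi,F)$ is the $G$-stable subspace
$$\mathcal G=\{\varphi\in\operatorname{Ind}F\mid\tilde\varphi\in\operatorname{im}\delta\}.$$

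In [P2], $\mathcal L_\pi$ is required to be the pullback of a homogeneous bundle on $G/Q$. That is the special case in which $F$ trivializes $\mathcal L_\pi$ over $\mathcal V^0$.

We measure the size of $\mathcal G$ by its jets. Let $U(\mathfrak g)$ act on functions by holomorphic left-invariant differential operators $R(X)$. The module $M(F)=U(\mathfrak g)\otimes_{U(\mathfrak q)}F^*$ pairs with $\operatorname{Ind}F$ by
$$\langle X\otimes e,\varphi\rangle=e\big((R(X)\varphi)(1)\big).$$
If $\mathcal G$ is any $G$-stable subspace, an element of $\mathcal G^\perp$ is a differential equation satisfied by $\mathcal G$ at every point of $G$. Hence $\mathcal G^\perp$ is a submodule. Put $M_{\mathcal G}=M(F)/\mathcal G^\perp$, filtered by order.

**Definition 3.2.** The *characteristic variety* $\operatorname{Ch}\mathcal G$ is the support of $\operatorname{gr}M_{\mathcal G}$ in $(\mathfrak g/\mathfrak q)^*=\mathfrak u$.

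This variety is $Q$-stable. The module $M_{\mathcal G}$ is locally $\mathfrak q$-finite. It has finite length, since it has a finite filtration by highest weight modules.

**Lemma 3.3.** *The annihilators of $\mathcal G$ and $M_{\mathcal G}$ in $U(\mathfrak g)$ correspond under the principal anti-automorphism $X\mapsto\check X$. In particular, the variety of $\operatorname{Ann}\mathcal G$ contains $\operatorname{Ch}\mathcal G$.*

*Proof.* The action of $X$ on $\varphi$, evaluated at $g$, is $(R(\operatorname{Ad}(g^{-1})\check X)\varphi)(g)$. So $X$ kills $\mathcal G$ exactly when all conjugates of $\check X$ kill the generators $1\otimes F^*$ of $M_{\mathcal G}$. This holds exactly when $\check X$ kills $M_{\mathcal G}$. ∎

For example, $\operatorname{Ch}(\operatorname{Ind}F)=\mathfrak u$. Thus $\operatorname{Ind}F$ is not attached to $\mathcal O$ unless $\mathfrak u\subset\overline{\mathcal O}$. Everything in this section also holds with antiholomorphic derivatives.

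## 4. Computing the Graham–Vogan Spaces

We first write the spinor condition in coordinates. We then apply it to maximal parabolic subgroups and to abelian nilradicals.

### 4.1. The Spinor Condition

Fix $x\in\mathcal V^0$ and put $\Lambda=T_x\mathcal V$. Choose a holomorphic chart $s\mapsto[g(s),v(s)]$ of $Z_x$ with $g(0)=1$, so that $g(s)v(s)=x$. By (2.2), the vectors $\xi_i=\partial_ig(0)$ give a basis of $(\mathfrak u/\Lambda)^*$.

For small $s$, the Lagrangian $\Lambda(s)=g(s)T_{v(s)}\mathcal V$ is the graph of a map $A(s):\Lambda\to\Lambda'$. Let $a_s$ be the quadratic form of (S2). It is holomorphic in $s$, and $a_0=0$.

**Lemma 4.1.** *The form $a_s$ factors through $\Lambda/\mathbb Cx$, and*
$$\partial_ia_s(y)|_{s=0}=-c\,\kappa(\xi_i,\mathrm{II}_x(y)).$$

The proof is in Section 4.4. In the trivialization of (S2), we have $\tilde\varphi(s)=E(s)\varphi(g(s))$. Here $E(s):F\to\pi_x$ is a smooth family of linear maps, and $E(0)$ is evaluation at $x$. If $\varphi\in\mathcal G$, there is therefore a $\pi_x$-valued Schwartz function $\psi$ with
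$$E(s)\varphi(g(s))=\int_\Lambda\psi(y)\,e^{i\operatorname{Re}a_s(y)}\,dy. \tag{4.1}$$

*Proof of Theorem 1.3.* Take $\lambda\in\pi_x^*$ and put $e=\lambda\circ E(0)\in F^*$. Apply $\lambda$ and a holomorphic derivative $\partial_s^\beta$ to (4.1) at $s=0$. This gives
$$\langle D_\beta,\varphi\rangle=\int_\Lambda\lambda(\psi(y))\,P_\beta(y)\,dy .$$
Here $D_\beta\in M(F)$ has order at most $|\beta|$ and symbol $\xi^\beta\otimes e$. The function $P_\beta$ is a holomorphic polynomial on $\Lambda/\mathbb Cx$ of degree at most $2|\beta|$. Neither depends on $\varphi$. Consequently:

$(*)$ *Every linear relation among the $P_\beta$ holds among the images of the $D_\beta$ in $M_{\mathcal G}$.*

Let $m_e$ be the image of $1\otimes e$ in $\operatorname{gr}M_{\mathcal G}$. The elements $m_e$, for $e\in F^*$, generate this module. So the $e$ for which $m_e$ vanishes at the generic point of $Y$ form a proper subspace of $F^*$. Choose a nonzero section $f\in F$ annihilated by that subspace.

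The set $\Omega$ where $f\neq0$ is open in the classical topology, hence Zariski dense in $\mathcal V$. For $x\in\Omega$, choose $\lambda$ with $\lambda(f(x))\neq0$. Then $Y\subset\operatorname{supp}m_e$.

Suppose that $\xi=\sum c_i\xi_i$ annihilates $T^{(2)}_x\mathcal V$. By Lemma 4.1, the corresponding combination of the first-order polynomials $P_i$ is zero. By $(*)$, $\xi m_e=0$, so $\xi$ vanishes on $Y$. This proves part 1.

Again by $(*)$, the images of the $D_\beta$ with $|\beta|\le j$ span a space of dimension $O(j^{d-1})$. Passing to symbols, the same bound holds for the part of $\mathbb C[\mathfrak u/\Lambda]\,m_e$ in degrees at most $j$. The support of this cyclic module contains the projection of $Y$ to $\mathfrak u/\Lambda$, so that projection has dimension at most $d-1$.

For general $x\in\mathcal V$ and $y\in Y$, the dimension of $\overline{\mathcal V+Y}$ is $\dim(T_x\mathcal V+T_yY)$. Since $\Omega$ is dense, this is at most $2d-1$. ∎

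### 4.2. A Vanishing Theorem

**Proposition 4.2.** *Suppose that $Q$ is maximal and that the following hold.*

1. *$T^{(2)}_x\mathcal V\ne\mathfrak u$ for general $x\in\mathcal V$.*
2. *For each $x\in\mathcal V^0$, some unipotent one-parameter subgroup of $G_x$ moves $T_x\mathcal V$.*

*Then every Graham–Vogan space of $\mathcal V$ is zero.*

*Proof.* We first show that $M_{\mathcal G}$ is finite-dimensional. Let $\alpha$ be the simple root outside $L$. By Theorem 1.3, each component of $\operatorname{Ch}\mathcal G$ spans a proper $Q$-submodule of $\mathfrak u$. The $L$-module $\mathfrak u/[\mathfrak u,\mathfrak u]$ is irreducible and generates $\mathfrak u$, so every proper $Q$-submodule lies in $[\mathfrak u,\mathfrak u]$. Hence $e_{-\alpha}$, viewed as a linear function on $\mathfrak u$, vanishes on $\operatorname{Ch}\mathcal G$.

Let $v$ be a highest weight vector of a simple subquotient of $M_{\mathcal G}$. Then $e_{-\alpha}$ acts nilpotently on the graded module of $U(\mathfrak g)v$. So $e_{-\alpha}^jv\in U_{j-1}(\mathfrak g)v$ for some $j$. But $j\alpha$ is not a sum of fewer than $j$ positive roots, and therefore $e_{-\alpha}^jv=0$.

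The other simple root vectors act locally nilpotently, because $M_{\mathcal G}$ is locally $\mathfrak q$-finite. Every simple subquotient is thus finite-dimensional, and so is $M_{\mathcal G}$.

The same argument applies to antiholomorphic derivatives. By Lemma 3.3, every $\varphi\in\mathcal G$ is then $G$-finite.

Fix $x\in\mathcal V^0$ and a unipotent subgroup $n(t)\subset G_x$ that moves $\Lambda=T_x\mathcal V$. For some spinor $\psi$ at $x$,
$$n(t)\cdot\big(\varphi(n(t))(x)\big)=\delta_{n(t)\Lambda}\psi .$$
A Hermitian metric on $T_x\mathcal O$ gives a metric on $\mathcal L$. The right side is bounded in this metric, since the Lagrangian Grassmannian is compact.

Let $\mathrm{vol}\in\wedge^d\Lambda$ be a unit vector. By (S1), $n(t)$ multiplies norms in $\mathcal L(\Lambda)$ by $\|n(t)\mathrm{vol}\|$. This tends to infinity, because $n(t)\mathrm{vol}$ is a nonconstant polynomial. Hence $\varphi(n(t))(x)\to0$ as $|t|\to\infty$.

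Since $\varphi$ is $G$-finite, $\varphi(n(t))(x)$ is a polynomial in $t$ and $\bar t$. It must be zero. Thus $\varphi(1)$ vanishes at every $x\in\mathcal V^0$. Applying this to the translates of $\varphi$ gives $\varphi=0$. ∎

### 4.3. Abelian Nilradicals

We return to the notation of Section 2.3.

**Lemma 4.3.** *We have $Z_x=G'/Q'$. The character of $Q_x$ on $\mathcal L(T_x\mathcal V_k)$ is the restriction of $\chi=|\varpi|^{ak}$.*

*Proof.* The fiber $Z_x=G_x/Q_x$ has dimension $\dim\mathfrak u_0$ by (2.2). It contains the compact manifold $G'/Q'$, which has the same dimension. So it is enough to see that $Z_x$ is connected. In type $C$ it is the Lagrangian Grassmannian of $\ker x/\operatorname{im}x$. In the other cases $\mathcal O_k$ is simply connected [CM, §§6.1, 8.4], so $G_x$ is connected.

By the table, the algebraic characters of $Q_x$ form a group of rank one. We may therefore compare two of them on $\gamma_r^\vee\in\mathfrak q_x$. We have $\varpi(\gamma_r^\vee)=1$. The trace of $\gamma_r^\vee$ on $\mathfrak u_1\oplus\mathfrak u_2$ is $ak$, contributed by the restricted roots $(\gamma_i+\gamma_r)/2$ with $i\le k$. Now apply (S1). ∎

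For trivial $\pi$, the module $F=\mathbb C_\chi$ therefore embeds in $C^\infty(\mathcal V_k,\mathcal L_\pi)$. Let $\mathcal G_k$ be the resulting Graham–Vogan space. In this case $M(F)=M_{ka/2}$.

On the fiber over $x$, the map $\delta$ is a continuous $G'$-map
$$\delta_x:S(T_x\mathcal O_k)\longrightarrow C^\infty(Z_x,\mathcal L)=\operatorname{Ind}_{Q'}^{G'}\chi .$$
Put $K'=K\cap G'$.

**Proposition 4.4.** *The image of $\delta_x$ is closed and contains the line of $K'$-fixed vectors. If $2k\ge r$, then $\delta_x$ is onto.*

*Proof.* The quotient of $S(T_x\mathcal O_k)$ by $\ker\delta_x$ is a smooth Fréchet representation of moderate growth. It embeds in an admissible representation of finite length. By the Casselman–Wallach theorem [W2, Ch. 11], its image is closed. By (S3), the image contains a nonzero $K'$-fixed vector $\varphi'$, and such vectors form a line.

Suppose that $2k\ge r$, and let $R$ be the Harish-Chandra module generated by $\varphi'$. The complexified real Lie algebra of $G'$ is the sum of its holomorphic part $\mathfrak g'$ and $\mathfrak k'_{\mathbb C}$. So $R=U(\mathfrak g')\varphi'$.

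The annihilator $J$ of $\varphi'$ in $U(\mathfrak g')$ is a left ideal stable under $K'$. It is therefore two-sided and equals $\operatorname{Ann}R$. As a $K'$-module, $R\cong U(\mathfrak g')/J$.

Since $k\ge r-k$, Theorem 2.1 shows that the $\mathfrak g'$-module $M_{ka/2}$ is irreducible. So the closure of $R$ has characteristic variety $\mathfrak u_0$. By Lemma 3.3, the variety of $J$ contains $\overline{G'\mathfrak u_0}$. It then contains $\mathfrak u_0^-$, because opposite parabolics have the same Richardson orbit.

A highest weight vector for the Levi factor of $Q'$ in $S(\mathfrak u_0)$ is also a highest weight vector for $G'$ in $S(\mathfrak g')$, since $\mathfrak u_0$ is abelian. As a function it is nonzero on $\mathfrak u_0^-$. Its $K'$-type therefore occurs in $U(\mathfrak g')/J$. By Theorem 2.2, $R$ contains every $K'$-type of $\operatorname{Ind}_{Q'}^{G'}\chi$. The image of $\delta_x$ is thus dense as well as closed. ∎

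**Corollary 4.5.** *A smooth section of $\mathcal L_\pi$ lies in $\operatorname{im}\delta$ if and only if its restriction to each fiber $Z_y$ lies in $\pi_y\otimes\operatorname{im}\delta_y$.*

*Proof.* Trivialize $Z$ and $\mathcal S_\pi$ locally by a section of $G\to\mathcal O_k$. The given section becomes a smooth map into the Fréchet space $\pi\otimes\operatorname{im}\delta_x$. Smooth maps lift along a continuous linear surjection of Fréchet spaces, since completed projective tensor products preserve such surjections [Tr, Chs. 43, 44]. Patch the local lifts with a partition of unity. ∎

*Proof of Theorem 1.2.* If $2k\ge r$, then $\delta$ is onto by Proposition 4.4 and Corollary 4.5. Hence $\mathcal G=\operatorname{Ind}F$ for every $\pi$ and $F$. As $\mathfrak u\not\subset\overline{\mathcal O}_k$, this space is not attached to $\mathcal O_k$. This proves part 2.

Now suppose that $2k<r$. By Corollary 4.5, $\mathcal G_k$ is closed. We proceed in three steps.

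*Step 1: $\mathcal G_k$ contains the $K$-fixed vector $\varphi_0$.* Since $\mathcal O_k=K\cdot\mathcal V_k$, we need only check the condition of Corollary 4.5 at the points $y=\sum_{i\le k}t_ie_{\gamma_i}$. These are conjugate to $x$ by a torus that commutes with $G'$. The restriction of $\tilde\varphi_0$ to $Z_y$ is fixed by $K'$, so Proposition 4.4 applies.

*Step 2: $\mathcal G_k$ satisfies the equations $I_k$.* Take $\Lambda'=[\mathfrak u^-,x]$, and use the chart $g=\exp\xi$, $v=x$, with $\xi\in\mathfrak u_0^-$. The operator $\operatorname{ad}\xi$ kills $\Lambda'$ and $\mathfrak u_2$, and maps $\mathfrak u_1$ into $\Lambda'$. Hence $A(\xi)=\operatorname{ad}\xi$ is linear in $\xi$, and $E$ is constant. By Lemma 4.1, formula (4.1) becomes
$$\varphi(\exp\xi)=\int_\Lambda\psi(y)\,e^{-ic\operatorname{Re}\kappa(\xi,\mathrm{II}_x(y))}\,dy . \tag{4.2}$$
Here we regard $\mathrm{II}_x(y)$ as an element of $\mathfrak u_0$. It depends only on the $\mathfrak u_1$-component $y_1$ of $y$.

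Write $y_1=[b,x]$ with $b\in\mathfrak l_{-1}$. Then
$$\exp(b)x=x+y_1+\tfrac12[b,y_1],\qquad \mathrm{II}_x(y)=[b,y_1].$$
Apply $\exp(th)$ and let $t\to-\infty$. This shows that $\mathrm{II}_x(y)\in\overline{\mathcal V}_k$.

Since $r-k\ge k+1$, one of the generators $p$ of $I_k$ lies in $S(\mathfrak u_0^-)$. It is a minor or Pfaffian of the block $\mathfrak u_0$, or the quadratic form on $\mathfrak u_0=\mathbb C^{10}$. Differentiating (4.2) gives $(R(p)\varphi)(1)=0$, so $p\in\mathcal G_k^\perp$.

The generators form an irreducible $L$-module, and therefore $I_k\subset\mathcal G_k^\perp$. The conjugate equations hold for the same reason.

*Step 3: identification.* Put $N=M_{ka/2}/I_k$. A $K$-finite vector of $\operatorname{Ind}\mathbb C_\chi$ is real analytic, so it is determined by its Taylor series at $1$. By Step 2, the Taylor series of a $K$-finite vector in $\mathcal G_k$ is a $\mathfrak k$-finite functional on $N\otimes\overline N$.

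Identify the antiholomorphic copy of $\mathfrak g$ with $\mathfrak g$ by means of $K$. Then $\overline N$ becomes the restricted dual of $N$. The Harish-Chandra bimodule of $\mathcal G_k$ therefore embeds in the bimodule of $\operatorname{ad}\mathfrak g$-finite endomorphisms of $N$.

Such an endomorphism is $\operatorname{ad}\mathfrak u^-$-nilpotent, so it is a differential operator on $N=\mathbb C[\overline{\mathcal V}_k]$. By Theorem 2.3, the Harish-Chandra bimodule of $\mathcal G_k$ embeds in the simple bimodule $U(\mathfrak g)/J_k$. It is nonzero by Step 1, so the two are equal. ∎

**Example 4.6.** Let $G=Sp_8$ and let $\mathcal O$ have partition $[2^3,1^2]$, the model example of [P2]. The orbital variety $\mathcal V_3$ consists of the symmetric $4\times4$ matrices of rank three. Its domino tableau has three horizontal dominos stacked above a vertical one. The space $\mathcal G_3$ has the expected infinitesimal character $(\frac52,\frac32,\frac12,\frac12)$. But $Z_x=\mathbb P^1$, and every section over it comes from a spinor. So $\mathcal G_3$ is an entire degenerate principal series, attached to $[2^4]$. For the same rank $k=3$ in $Sp_{2n}$, the construction succeeds exactly when $n\ge7$.

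### 4.4. The Variation of the Lagrangian

*Proof of Lemma 4.1.* Since $\mathcal V$ is a cone, $v(s)\in T_{v(s)}\mathcal V$. Hence $x\in\Lambda(s)$ for every $s$. As $x\in\Lambda$, this means $A(s)x=0$, which is the first claim.

Fix $\xi=\xi_i$ and $y=[b,x]\in\Lambda$. Extend $y$ to a local holomorphic vector field $\mathbf y$ on $\mathcal V^0$. Extend $\xi$ to a local section $\xi(v)$ of the bundle $(T_v\mathcal V)^\perp$. By (2.1), $\mathbf z(v)=[\xi(v),v]$ is tangent to $\mathcal V^0$. Write $D$ for differentiation of $\mathfrak g$-valued functions.

We have $\partial_iv(0)=-\mathbf z(x)$. So the vector $g(s)\mathbf y(v(s))\in\Lambda(s)$ has derivative $[\xi,y]-D_{\mathbf z}\mathbf y$ at $s=0$. Therefore
$$\omega(y,\partial_iA(0)y)=\kappa(b,[\xi,y])-\kappa(b,D_{\mathbf z}\mathbf y).$$
By (2.1), $b$ annihilates $\Lambda$. We may thus replace $D_{\mathbf z}\mathbf y$ by
$$D_{\mathbf y}\mathbf z=[D_{\mathbf y}\xi,x]+[\xi,y],$$
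since the difference is tangent to $\mathcal V$. What remains is
$$-\kappa(b,[D_{\mathbf y}\xi,x])=\kappa(D_{\mathbf y}\xi,y)=-\kappa(\xi,D_{\mathbf y}\mathbf y)=-\kappa(\xi,\mathrm{II}_x(y)).$$
The middle equality comes from differentiating $\kappa(\xi(v),\mathbf y(v))=0$. ∎

## 5. The Minimal Representation

The first test of a method of quantization is whether it produces the minimal representation. Let $\mathcal O$ be the minimal orbit, and suppose that $G$ is not of type $A$. The orbital varieties of $\mathcal O$ are well known [LSS], [J3]. We include the short argument.

**Lemma 5.1.** *Every orbital variety of $\mathcal O$ has a dense orbit $B\cdot e_\alpha$, where $\alpha$ is a long simple root. Its stabilizer is the maximal parabolic subgroup defined by $\alpha$.*

*Proof.* By the Bruhat decomposition, $\mathcal O\cap\mathfrak n$ is the union of the orbits $B\cdot e_\beta$ over the long positive roots $\beta$. If $\beta$ is not simple, choose a simple root $\gamma$ with $\langle\beta,\gamma^\vee\rangle>0$. Then $s_\gamma\beta$ is a lower positive root, and $e_\beta\in\overline{B\cdot e_{s_\gamma\beta}}$. So each component has a dense orbit $B\cdot e_\alpha$ with $\alpha$ simple.

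For a simple root $\gamma\ne\alpha$, the minimal parabolic subgroup $P_\gamma$ carries this orbit into an irreducible subset of $\mathcal O\cap\mathfrak n$. It therefore preserves the component. ∎

*Proof of Theorem 1.1.* If $\mathfrak u$ is abelian, then $\mathcal V=\mathcal V_1$, and parts 2 and 3 follow from Theorem 1.2.

Suppose that $\mathfrak u$ is not abelian. We verify the two hypotheses of Proposition 4.2. Put $x=e_\alpha$, and grade $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j$ by $\alpha^\vee$. As $\alpha$ is long, $\mathfrak g_{\pm2}=\mathbb Ce_{\pm\alpha}$.

Since $e_{-\alpha}\notin\mathfrak q$, we have $\mathfrak q\subset\mathfrak g_{\ge-1}$. The orbit $Q\cdot x$ is open in $\mathcal V$, so
$$T^{(2)}_x\mathcal V=[\mathfrak q,x]+[\mathfrak q,[\mathfrak q,x]]\subset\mathfrak g_{\ge0}.$$
The $L$-conjugates of $e_\alpha$ generate $\mathfrak u$, so $e_\alpha$ is not central in $\mathfrak u$. There is thus a root $\beta$ of $\mathfrak u$ for which $\alpha+\beta$ is a root. As $\alpha$ is long, $\langle\beta,\alpha^\vee\rangle=-1$. So $e_\beta\in\mathfrak u$ does not lie in $T_x^{(2)}\mathcal V$. The first hypothesis holds at $x$, and hence on its dense orbit.

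For the second hypothesis, recall that the tangent space to $\mathcal V$ at a point contains that point. Since $\mathcal O$ is homogeneous, it is enough to show that every Lagrangian $\Lambda\subset T_x\mathcal O$ containing $x$ is moved by a unipotent subgroup of $G_x$.

Such a $\Lambda$ gives a Lagrangian subspace of $x^\perp/\mathbb Cx=\mathfrak g_1$. The semisimple group with Lie algebra $[\mathfrak g_0,\mathfrak g_0]$ fixes $x$ and is generated by unipotent one-parameter subgroups. Outside type $A$ it acts irreducibly on $\mathfrak g_1\neq0$, because $\alpha$ is conjugate to the highest root, which is orthogonal to all but one simple root. So it does not preserve $\Lambda$. This proves part 1.

The final statement follows from the table in Section 2.3. An abelian nilradical of rank at least three exists only in types $C_n$ with $n\ge3$, $D_n$ with $n\ge6$, and $E_7$. ∎

**Example 5.2.** In type $E_8$, the minimal orbit has eight orbital varieties, each of dimension $29$. For the Heisenberg parabolic, $\dim\mathfrak u=57$. The second osculating space at $e_\alpha$ misses the root vector of $\theta-\alpha$, where $\theta$ is the highest root. Spinors are constant in the dual direction along $Z_x$, and this forces the Graham–Vogan space to vanish. The other seven orbital varieties behave in the same way.

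The conjecture thus fails in both directions. In types $B_n$, $D_4$, $D_5$ and $E_6$, the minimal orbit has nonzero Graham–Vogan spaces, and all of them are too large to be attached to it. In types $G_2$, $F_4$ and $E_8$, the minimal representation is not even a subquotient of a Graham–Vogan space of its orbit.
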